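\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\reg}{M_{\mathrm{reg}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{Berry's Quantum Fractals on Spheres and Zoll Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Berry conjectured that a quantum state with a jump discontinuity in $d$ dimensions evolves into a fractal whose graph has dimension $d+\frac12$ in space and $\frac74$ in time. In this paper, we prove both statements for the box dimension on spheres of every dimension $d\ge2$. More generally, we treat Schr\"odinger operators with smooth potentials on Zoll manifolds and arbitrary piecewise smooth initial data with a jump. The main step is to write the solution as an integral of partial theta sums and to control its oscillation near caustics of any type. We also show that, in contrast to the circle, the solution on the two-sphere can be unbounded on every open set for a residual set of times.
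\end{abstract}
\maketitle

\section{Introduction and statement of results}

On the circle, the Schr\"odinger evolution of a step function is again a step function at rational multiples of the period, and is continuous but very rough at other times. This is the \emph{Talbot effect} \cite{BK}. Berry \cite{Be} predicted that the roughness is universal. If the initial state in a $d$-dimensional box jumps across a regular hypersurface, then the graph of the probability density should have dimension $d+\frac12$ at almost every time. As a function of time, it should have dimension $\frac74$ at almost every point.

For the circle much is known. Oskolkov \cite{Os} showed that data of bounded variation give bounded solutions, which are continuous at irrational times. Rodnianski \cite{Ro} proved that the real and imaginary parts have upper box dimension $\frac32$ at almost every time. Densities, nonlinear equations, and other lines in space-time were studied in \cite{CET,ES}.

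Less is known in the presence of curvature. Taylor \cite{Ta2} described the rational times on spheres and Zoll manifolds; see also \cite{CS}. The study of dimensions on $\mathbb S^d$ was begun by Erdo\u{g}an, Huynh, and McConnell \cite{EHM}, who also treated flat tori. They obtained upper and lower bounds under conditions on the Littlewood--Paley blocks or the coefficients of the datum, and they pointed out the difficulty of the problem for $d\geq3$. Dewan \cite{De} recently considered H\"older data on compact symmetric spaces of rank one. To our knowledge, the dimension has not been determined for data with a jump on any sphere of dimension at least two.

The main obstacle is focusing. At the centre of a spherical cap, the $n$-th term in the eigenfunction expansion of its indicator function can be as large as $n^{\frac{d-3}2}$. Thus the uniform H\"older estimate that gives the upper bound on the circle is not available. For a general domain, the focal set may be a highly degenerate caustic.

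To state our results, let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, all of whose geodesics are closed with least period $2\pi$. Such manifolds are called \emph{Zoll manifolds}. Up to scaling, they include all compact symmetric spaces of rank one. For a smooth real potential $V$, set
\[
H:=-\Delta+V,\qquad u(t,\cdot):=e^{-itH}f .
\]
We call $f$ \emph{piecewise smooth} if $M$ has a smooth triangulation such that $f$ extends smoothly from each open $d$-simplex to its closure. The \emph{jump} of $f$ along a $(d-1)$-simplex is the difference of its two boundary values there. Indicator functions of smooth domains and of spherical polytopes are piecewise smooth.

Since $u$ need not be bounded, we define the upper (lower) box dimension of a subset of $M\times\R$ as the supremum of the upper (lower) box dimensions of its bounded subsets. We call a real number \emph{Diophantine} if it is irrational and has finite irrationality exponent. Almost all real numbers, and all real algebraic irrationals, have exponent $2$.

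\begin{thm}\label{thm:space}
Let $f$ be piecewise smooth with a jump that does not vanish identically. There is an open set $\reg\subset M$ of full measure with the following property. If $\frac t{2\pi}$ is Diophantine, then $u(t,\cdot)$ is continuous on $\reg$, and the graphs of
\[
\re u(t,\cdot),\qquad \im u(t,\cdot),\qquad |u(t,\cdot)|^2
\]
over $\reg$ have upper box dimension $d+\frac12$. If $\frac t{2\pi}$ has irrationality exponent $2$, then their lower box dimension also equals $d+\frac12$.
\end{thm}

Note that $\reg$ is dense, and that no neighbourhood of the caustics is removed. Our second result concerns time. We call $x\in M$ \emph{illuminated} if it lies on a geodesic that meets a $(d-1)$-simplex perpendicularly at a point where the jump is non-zero. For the indicator function of a smooth domain with non-empty boundary, every point is illuminated by a nearest boundary point.

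\begin{thm}\label{thm:time}
Let $f$ be piecewise smooth. For almost every illuminated $x$, the function $u(\cdot,x)$ is continuous, and the graphs of $\re u(\cdot,x)$, $\im u(\cdot,x)$, and $|u(\cdot,x)|^2$ have box dimension $\frac74$ over every interval of positive length.
\end{thm}

The reflection principle then gives curved boxes to which Berry's original formulation applies.

\begin{cor}\label{cor:box}
Let $D\subset\mathbb S^d$ be a chamber of a non-trivial finite reflection group. The solution of the Schr\"odinger equation in $D$ with Dirichlet boundary conditions and initial state $1$ has a density whose graph has box dimension $d+\frac12$ at almost every time and $\frac74$ at almost every point.
\end{cor}

The local models for $u$ are partial theta series, which are summed over the positive integers only. They lack the cancellation between $n$ and $-n$ that is responsible for Oskolkov's theorem. Our last result shows that, for this reason, irrationality of $\frac t{2\pi}$ alone does not give continuity anywhere.

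\begin{thm}\label{thm:liouville}
Let $M=\mathbb S^2$ and $V=0$, and let $f$ equal $1$ on the northern and $-1$ on the southern hemisphere. For a residual set of $t\in\R$, the function $u(t,\cdot)$ is essentially unbounded on every non-empty open set.
\end{thm}

Several ingredients of the proofs are familiar. We localize frequency $N$ at the scale $N^{-\frac12}$, as in the work of Seeger, Sogge, and Stein \cite{SSS}. We count nearly critical values in the spirit of Yomdin \cite{Yo}. The passage from $L^2$-estimates to lower bounds for the dimension follows \cite{CET,DJ,Ro}, and the $L^4$-estimate for sums over squares is classical. What makes the upper bound work is that the amplitude of $u$ is dominated by the \emph{density} of the classical rays. This is wasteful at each point, but the density has finite total mass, however degenerate the caustic is.

The paper is organized as follows. In Section \ref{sec:prelim}, we collect facts on Zoll manifolds and theta sums and describe the solution away from the caustics. In Section \ref{sec:key}, we prove our main technical result, Proposition \ref{prop:key}. In Sections \ref{sec:upper} and \ref{sec:lower}, we establish the upper and lower bounds of Theorem \ref{thm:space}. In Section \ref{sec:time}, we prove Theorem \ref{thm:time} and Corollary \ref{cor:box}, and in Section \ref{sec:liouville}, we prove Theorem \ref{thm:liouville}. We close with some questions in Section \ref{sec:conclusion}.

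\section{Preliminaries}\label{sec:prelim}

A \emph{symbol of order $\mu$} is a smooth function $b(x,\la)$, defined for $\la\ge\frac12$, with $\partial_x^\beta\partial_\la^\ell b\ll\la^{\mu-\ell}$ locally uniformly in $x$. We use the calculus of conormal and Lagrangian distributions as in \cite[Section 18.2 and Chapter 25]{Ho}. Throughout, $G$ denotes one of the functions $\re$, $\im$, $|\cdot|^2$ on $\mathbb C$.

\subsection{Zoll manifolds}
By work of Weinstein \cite{We} and Colin de Verdi\`ere \cite{CdV}, we may write
\[
H=A^2+Q,
\]
where $A$ and $Q$ are commuting, self-adjoint, classical pseudodifferential operators of orders $1$ and $0$. The principal symbol of $A$ is $|\xi|$, and its spectrum is contained in
\[
\{\la_n:=n+\alpha\ :\ n\ge1\}\qquad\text{for some }\alpha\in\left\{0,\tfrac14,\tfrac12,\tfrac34\right\}.
\]
The restriction $n\ge1$ is achieved by a modification of finite rank. The operators $e^{-itQ}$ form a smooth family of elliptic classical pseudodifferential operators of order $0$ \cite[Chapter XII]{Ta1}. If $\Pi_n$ is the projection onto $\ker(A-\la_n)$, then
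\begin{equation}\label{eq:u}
u(t,\cdot)=\sum_{n\ge1}e^{-it\la_n^2}\,\Pi_n e^{-itQ}f,\qquad
\Pi_n=\frac1{2\pi}\int_0^{2\pi}e^{is\la_n}e^{-isA}\,ds .
\end{equation}
The kernel of $e^{-isA}$ is an elliptic classical Lagrangian distribution of order $-\frac14$ on $\R\times M\times M$, associated with the graph of the geodesic flow \cite{DG}.

\subsection{Theta sums}
The letter $N$ always runs through $1,2,4,\dots$. Fix $\chi\in C_c^\infty((\frac12,2))$ with $\sum_N\chi(\frac nN)=1$ for $n\ge1$, and define
\[
S_N(s):=\sum_{\frac N2<n<2N}e^{-it\la_n^2+ins},\qquad
S_N^*(s):=\int_\R |S_N(s-r)|\frac{N\,dr}{(1+N|r|)^2}.
\]
For a $2\pi$-periodic function $h\ge0$, we write $h^\delta(s):=\sup_{|r|\le\delta}h(s+r)$.

\begin{lem}\label{lem:theta}
We have the following.
\begin{enumerate}
\item If $|b^{(\ell)}|\le BN^{-\ell}$ on $[\frac N2,2N]$ for $0\le\ell\le2$, then
\[
\sum_n\chi\left(\tfrac nN\right)b(n)e^{-it\la_n^2+i\la_ns}\ll B\,S_N^*(s).
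\]
\item Uniformly in $t$ and $\delta\ge0$, we have $\|(S_N^*)^\delta\|_{L^2(0,2\pi)}\ll N^{\frac12}(1+N\delta)^{\frac12}$.
\item If $|\frac t{2\pi}-\frac aq|\le q^{-2}$ with $\gcd(a,q)=1$ and $q\ge2$, then
\[
S_N^*(s)\ll Nq^{-\frac12}+\sqrt{(N+q)\log q}.
\]
\item If $\frac t{2\pi}$ is Diophantine, then $S_N^*(s)\ll N^{1-c}$ uniformly in $s$, for some $c>0$. If $\frac s{2\pi}$ is Diophantine, then the same holds uniformly in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Fourier transform of $\chi(\frac\cdot N)b$ is $O(BN(1+N|r|)^{-2})$. Now use Fourier inversion.

(2) We have $(|S_N|^\delta(s))^2\le|S_N(s)|^2+2\int_{s-\delta}^{s+\delta}|S_NS_N'|$. By Parseval's identity, the integral over $s$ is $O(N+\delta N^2)$. The convolution defining $S_N^*$ preserves this bound.

(3) This is Weyl's inequality \cite[Chapter 3]{Mo}.

(4) For the first claim, Dirichlet's theorem gives a reduced fraction with $q\le N$ and $|\frac t{2\pi}-\frac aq|\le\frac1{qN}$. The Diophantine condition forces $q\gg N^{c'}$ for some $c'>0$, and we apply (3).

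For the second claim, we use the following inverse theorem \cite[Proposition 4.3]{GT}, in which $C$ is absolute and $0<\eta<\frac12$. If $|\sum_{n\le X}e^{2\pi i(\theta_2n^2+\theta_1n)}|\ge\eta X$, then some positive integer $q\ll\eta^{-C}$ satisfies $\|q\theta_j\|\ll\eta^{-C}X^{-j}$ for $j=1,2$.

Suppose that $|S_N(s-r)|>N^{1-c}$ with $|r|\le N^{-\frac12}$. Here $\theta_2=-\frac t{2\pi}$ and $\theta_1=\frac{s-r-2\alpha t}{2\pi}$, so that $2\theta_1-4\alpha\theta_2=\frac{s-r}\pi$. Since $4\alpha\in\Z$, we obtain $q\ll N^{Cc}$ with $\|\frac{qs}\pi\|\ll N^{Cc-\frac12}$. This is impossible for small $c$ and large $N$. The range $|r|>N^{-\frac12}$ contributes $O(N^{\frac12})$ to $S_N^*(s)$.
\end{proof}

\subsection{The regular set}
For a closed simplex $\sigma$ of dimension less than $d$, let $\cN_\sigma$ be its unit conormal bundle, which has dimension $d-1$. Let $\cN$ be the union of the $\cN_\sigma$. We call $p\in\cN$ \emph{generic} if it belongs to only one $\cN_\sigma$. A non-generic point lies in some $\cN_\sigma$ above the boundary of $\sigma$. Hence such points form a compact set of dimension at most $d-2$.

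Let $E(p,s)$ be the point reached at time $s$ by the geodesic with initial covector $p$. We obtain $\reg$ by removing from $M$ all $E(p,s)$ with $p$ non-generic, and all critical values of the maps
\[
E:\cN_\sigma\times\R/2\pi\Z\to M.
\]
By compactness and Sard's theorem, $\reg$ is open and has full measure.

Each point of $\reg$ has a neighbourhood $U$ whose preimage under $E$ consists of finitely many smooth sheets $x\mapsto(p_j(x),\vp_j(x))$. We lift $\vp_j$ to a real-valued function. By the Gauss lemma, $d\vp_j(x)$ is the unit covector of the corresponding geodesic at $x$. This covector and $\vp_j(x)$ determine $p_j(x)$. Therefore, for $j\ne k$,
\begin{equation}\label{eq:distinct}
\vp_j(x)\equiv\vp_k(x)\pmod{2\pi}\quad\Longrightarrow\quad d\vp_j(x)\ne d\vp_k(x).
\end{equation}
In particular, the $\vp_j(x)$ are distinct modulo $2\pi$ for almost all $x\in U$.

\begin{lem}\label{lem:local}
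Let $B$ be a classical pseudodifferential operator of order $0$. On $U$ we have
\[
\Pi_nBf(x)=\sum_jb_j(x,\la_n)e^{i\la_n\vp_j(x)},\qquad b_j(x,\la)=\frac{a_j(x)}{\la}+b_j'(x,\la),
\]
where $a_j$ is smooth and $b_j'$ is a symbol of order $-\frac32$. Moreover, the following hold.
\begin{enumerate}
\item If $B$ is elliptic and $p_j(x)$ lies above a $(d-1)$-simplex, at a point where the jump is non-zero, then $a_j(x)\ne0$.
\item We have $2\nabla\vp_j\cdot\nabla a_j+(\Delta\vp_j)a_j=0$.
\end{enumerate}
For $B=e^{-itQ}$, the symbols depend smoothly on $t$.
\end{lem}

\begin{proof}
Let $p\in\cN_\sigma$ be generic, where $\sigma$ has codimension $k$. Near the base point of $p$, each $d$-simplex containing $\sigma$ has the form $\{y_1,\dots,y_k\ge0\}$ in suitable coordinates. The dual coordinates $\eta_1,\dots,\eta_k$ of $p$ are all non-zero, since otherwise $p$ would be conormal to a larger face.

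By integration by parts, the Fourier transform in $y_1,\dots,y_k$ of a test function restricted to this orthant is a classical symbol of order $-k$ near the direction of $p$. So $f$ is microlocally conormal to $\sigma$ at $p$, of order $-\frac k2-\frac d4$. For $k=1$, its principal symbol is a non-zero multiple of the jump.

The flow-out of $\cN$ above $\R\times U$ is conormal to the hypersurfaces $s\equiv\vp_j(x)$. By the composition theorem, $e^{-isA}Bf$ is therefore, up to a smooth function and translations of $s$ by $2\pi\Z$, a sum of terms
\[
\int_0^\infty e^{i\la(\vp_j(x)-s)}b_j(x,\la)\,d\la .
\]
Here $b_j$ is classical of order $-\frac{k+1}2$, and it is elliptic in the situation of (1). The expansion follows from the formula for $\Pi_n$ in \eqref{eq:u}. The rapidly decreasing error is absorbed into one of the $b_j'$.

For (2), note that
\[
(\Delta+\la_n^2)\Pi_nBf=V\Pi_nBf-\Pi_nQBf=O(n^{-1})
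\]
locally on $U$. Denote the left-hand side of (2) by $T_j$. Since $|d\vp_j|=1$, we get $\sum_jT_j(x)e^{i\la_n\vp_j(x)}\to0$. Taking the mean square over $n$ shows that $T_j(x)=0$ wherever the phases are distinct modulo $2\pi$, and hence everywhere.
\end{proof}

Lemmas \ref{lem:theta} and \ref{lem:local} show that the dyadic blocks of \eqref{eq:u} are locally $O(N^{-c})$ on $\reg$ if $\frac t{2\pi}$ is Diophantine. This proves the continuity statement of Theorem \ref{thm:space}.

\section{Integrals of theta sums near caustics}\label{sec:key}

Let $\psi(x,z)$ be a smooth real function on an open set $W\subset\R^d\times\R^m$, and let $\mathcal O:=[0,\infty)^r\times\R^{m-r}$. For $I\subset\{1,\dots,r\}$, define $F_I:W\to\R^m$ by
\[
(F_I)_j:=\begin{cases}z_j&\text{if }j\in I,\\ \partial_{z_j}\psi&\text{if }j\notin I.\end{cases}
\]
We call $\psi$ \emph{admissible} if, for every $I$, the map $(F_I,\psi):W\to\R^{m+1}$ is a submersion at each zero of $F_I$. This is a condition in all variables $(x,z)$, and it allows arbitrarily degenerate critical points in $z$.

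Let $\psi$ be admissible, and let $a(x,z,\la)$ be a symbol of order $0$ supported in a compact set $Z\subset W$. We study
\begin{equation}\label{eq:vN}
v_N(x):=\sum_n\chi\left(\tfrac nN\right)\la_n^{\frac m2-1}e^{-it\la_n^2}\int_{\mathcal O}e^{i\la_n\psi(x,z)}a(x,z,\la_n)\,dz .
\end{equation}

\begin{prop}\label{prop:key}
For small $\delta>0$, there is a set $\mathcal B_\delta\subset\R^d$ of measure $O(\delta^{\frac12})$ such that, for all $N$ and $t$ and for $\ell\in\{0,1\}$,
\[
\int_{\R^d\setminus\mathcal B_\delta}\ \sup_{|x'-x|\le\delta}|\nabla^\ell v_N(x')|\,dx\ll N^{\ell-1}\int_0^{2\pi}(S_N^*)^{C\delta}(s)\,ds .
\]
The constant $C$ and the implied constants depend only on $\psi$ and $a$.
\end{prop}

The proof requires two lemmas. Fix $K:=m+2$. For $\rho>0$ and a continuous $2\pi$-periodic function $h\ge0$, put
\[
\cM_I^Z(x;\rho,h):=\rho^{-m}\int_{\{z\,:\,(x,z)\in Z\}}\left(1+\frac{|F_I(x,z)|}\rho\right)^{-K}h(\psi(x,z))\,dz .
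\]

\begin{lem}\label{lem:majorant}
We have $\nabla^\ell v_N(x)\ll N^{\ell-1}\sum_I\cM_I^Z(x;N^{-\frac12},S_N^*)$.
\end{lem}

\begin{proof}
Differentiating in $x$ raises the order of $a$ by one, so it suffices to treat $\ell=0$. Let $\kappa_j:=\tanh(N^{\frac12}z_j)$ for $j\le r$ and $\kappa_j:=1$ for $j>r$. Set
\[
Y_j:=N^{-\frac12}\kappa_j\partial_{z_j},\qquad w_j:=NY_j\psi,\qquad
L:=\frac{1}{1+|w|^2}\Bigl(1-\frac{iN}{\la}\sum_jw_jY_j\Bigr).
\]
Then $Le^{i\la\psi}=e^{i\la\psi}$. The vector fields $Y_j$ are tangent to the boundary of $\mathcal O$, so integration by parts produces no boundary terms.

Let $\kappa_j':=N^{-\frac12}\partial_{z_j}\kappa_j$. The functions $\kappa_j$ and $\kappa_j'$, and all their derivatives along the $Y_k$, are bounded uniformly in $N$. The transpose of $Y_j$ is $-Y_j-\kappa_j'$, and
\[
Y_kw_j=\kappa_j\kappa_k\,\partial_{z_j}\partial_{z_k}\psi+\begin{cases}\kappa_j'w_j&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
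\]
By induction, all derivatives of $w$ along the $Y_k$ are $O(1+|w|)$. Consequently, for $\la\asymp N$ and $0\le\nu\le2$,
\[
\partial_\la^\nu(L^{\mathsf T})^Ka\ll N^{-\nu}(1+|w|)^{-K}.
\]
We replace $a$ by $(L^{\mathsf T})^Ka$ in \eqref{eq:vN} and sum over $n$ for fixed $z$. Lemma \ref{lem:theta} (1) gives
\[
v_N(x)\ll N^{\frac m2-1}\int_{\{z\in\mathcal O\,:\,(x,z)\in Z\}}(1+|w|)^{-K}S_N^*(\psi(x,z))\,dz .
\]
For given $z\in\mathcal O$, the set $I:=\{j\le r:z_j\le N^{-\frac12}\}$ satisfies $N^{\frac12}|F_I|\ll1+|w|$. The claim follows.
\end{proof}

For $N>\delta^{-2}$, this majorant can vary greatly on a ball of radius $\delta$. The next lemma shows that, outside a small set, it is controlled by its value at scale $\delta$. Fix a compact neighbourhood $Z'\subset W$ of $Z$.

\begin{lem}\label{lem:sard}
Fix $I$. For small $\delta$, there is a set $P_\delta\subset\R^d$ whose $\delta$-neighbourhood has measure $O(\delta^{\frac12})$, such that for $x\notin P_\delta$ and $0<\rho\le\delta$,
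\[
\cM_I^Z(x;\rho,h)\ll\cM_I^{Z'}(x;\delta,h^{C\delta}).
\]
\end{lem}

\begin{proof}
Write $F:=F_I$ and $\varrho:=\delta^{\frac12}$. Let $C_0$ bound the norm of the second derivative of $F$ on $Z'$, and set $C_1:=4C_0+4$. Let $P$ be the set of $(x,z)\in Z$ at which $|F|\le\delta$ and the least singular value of $\partial_zF$ is at most $C_1\varrho$. We let $P_\delta$ be the projection of $P$ to $\R^d$.

We first estimate its size. Since $F$ is a submersion along its zero set, the $\varrho$-neighbourhood of $P$ has volume $O(\varrho^m)$. Hence $P$ is covered by $O(\varrho^{-d})$ balls of radius $\varrho$ with centres in $P$.

At such a centre $(x_0,z_0)$, choose a unit vector $v$ with $|v^{\mathsf T}\partial_zF|\le C_1\varrho$. Since $F$ is a submersion, the covector $\zeta:=v^{\mathsf T}\partial_xF(x_0,z_0)$ satisfies $|\zeta|\gg1$. Taylor's formula for $v^{\mathsf T}F$ gives $\zeta(x-x_0)\ll\delta$ for all points of $P$ in this ball. So these points project into a slab of dimensions $O(\delta)\times O(\varrho)^{d-1}$. Thus the $\delta$-neighbourhood of $P_\delta$ has measure
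\[
\ll\varrho^{-d}\,\delta\,\varrho^{d-1}=\delta^{\frac12}.
\]

Now fix $x\notin P_\delta$, which we drop from the notation. Where $|F|>\delta$, we have
\[
\rho^{-m}(1+|F|/\rho)^{-K}\ll\delta^{-m}(1+|F|/\delta)^{-K},
\]
because $K\ge m$. It remains to treat $D:=\{z:(x,z)\in Z,\ |F(z)|\le\delta\}$.

Let $\{z^{(l)}\}$ be a maximal $\varrho$-separated subset of $D$, and put $T_l:=\partial_zF(z^{(l)})$. Then $\|T_l^{-1}\|\le(C_1\varrho)^{-1}$. On the ball $B_l$ of radius $\varrho$ about $z^{(l)}$, the derivative of $T_l^{-1}F$ is therefore within $\frac14$ of the identity. So $F$ is injective on $B_l$, with Jacobian comparable to $\det T_l$, and
\begin{equation}\label{eq:ball}
\rho^{-m}\int_{B_l}(1+|F|/\rho)^{-K}\,dz\ll|\det T_l|^{-1}.
\end{equation}

Consider the ellipsoids $E_l:=\{z:|T_l(z-z^{(l)})|\le\delta\}$. They lie within $\frac\varrho4$ of their centres, so they are disjoint. They have volume $\asymp\delta^m|\det T_l|^{-1}$, and Taylor's formula shows that $F\ll\delta$ on $E_l$. For $z\in(B_l\cap D)\cup E_l$, we moreover have
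\[
\psi(z)-\psi(z^{(l)})=\sum_j\partial_{z_j}\psi(z^{(l)})\bigl(z_j-z_j^{(l)}\bigr)+O(\varrho^2)\ll\delta .
\]
Indeed, the first factor is $O(\delta)$ for $j\notin I$, and the second is $O(\delta)$ for $j\in I$. By \eqref{eq:ball}, the contribution of $B_l\cap D$ is thus
\[
\ll|\det T_l|^{-1}\inf_{E_l}h^{C\delta}(\psi)\ll\delta^{-m}\int_{E_l}(1+|F|/\delta)^{-K}h^{C\delta}(\psi)\,dz .
\]
Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\mathcal B_\delta$ be the union over $I$ of the closed $\delta$-neighbourhoods of the sets $P_\delta$, and put $\rho:=\max(N^{-\frac12},\delta)$. We apply Lemma \ref{lem:majorant} at $x'$, followed by Lemma \ref{lem:sard} if $N^{-\frac12}<\delta$. Replacing $x'$ by $x$ changes $F_I$ and $\psi$ by $O(\delta)$. After increasing $C$, we obtain for $x\notin\mathcal B_\delta$ that
\[
\sup_{|x'-x|\le\delta}|\nabla^\ell v_N(x')|\ll N^{\ell-1}\sum_I\cM_I^{Z''}(x;\rho,h),\qquad h:=(S_N^*)^{C\delta},
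\]
where $Z''\subset W$ is a compact neighbourhood of $Z'$.

We now integrate over $x$. Near the zero set of $F_I$, admissibility allows us to use $(F_I,\psi)$ as $m+1$ of the coordinates in $(x,z)$. So this region contributes $O(\int_0^{2\pi}h)$. Elsewhere $|F_I|\gg1$, and the contribution is $O(\rho^2\sup h)$. Finally, the definitions of $S_N^*$ and $h$ give
\[
\sup h\ll\min(N,\delta^{-1})\int_0^{2\pi}h\le\rho^{-2}\int_0^{2\pi}h .\qedhere
\]
\end{proof}

\section{The upper bound in space}\label{sec:upper}

We first show that the solution is a finite sum of integrals of the kind just studied.

\begin{lem}\label{lem:global}
Let $B$ be a classical pseudodifferential operator of order $0$. Up to an error $O(n^{-2})$ in $C^1(M)$, the function $\Pi_nBf$ is a finite sum of terms that in local coordinates have the form
\[
\la_n^{\frac m2-1}\int_{\mathcal O}e^{i\la_n\psi(x,z)}a(x,z,\la_n)\,dz,
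\]
where $\psi$ is admissible and $a$ is a compactly supported symbol of order $0$.
\end{lem}

\begin{proof}
On the Lagrangian of $e^{-isA}B$, the variable dual to $s$ is negative. So this Lagrangian is the cone over a Legendrian submanifold of the space of $1$-jets of functions on $M\times M$. Such a submanifold locally has a generating family $\psi(x,y,\omega)$, with $\omega\in\R^k$ \cite[Section 20]{AGV}. This means that $\la(\psi-s)$ is a non-degenerate phase function with fibre variables $(\la,\la\omega)$. In particular, the components of $\partial_\omega\psi$ have independent differentials on their common zero set. Since the Lagrangian is the graph of the geodesic flow, the map
\begin{equation}\label{eq:chart}
\{\partial_\omega\psi=0\}\to S^*M\times\R,\qquad(x,y,\omega)\mapsto(y,-\partial_y\psi,\psi),
\end{equation}
is a local diffeomorphism.

We write the kernel with these phase functions, using a microlocal partition of unity so fine that $\partial_y\psi\ne0$ on the support of each amplitude. Then we integrate over $s$ as in \eqref{eq:u}. Up to a rapidly decreasing smooth error, the kernel of $\Pi_nB$ becomes a finite sum of terms
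\[
\la_n^{\frac{d-1+k}2}\int_{\R^k}e^{i\la_n\psi(x,y,\omega)}\widetilde a(x,y,\omega,\la_n)\,d\omega,
\]
with $\widetilde a$ of order $0$.

We next multiply by $f(y)$ and integrate over a $d$-simplex. After a partition of unity, the simplex is given by $y_0,\dots,y_r\ge0$ in coordinates $y_0,\dots,y_{d-1}$, or there is no boundary. We integrate by parts repeatedly along $\partial_y\psi/|\partial_y\psi|^2$. This leaves an interior integral of arbitrarily negative order, together with integrals over the boundary faces that gain a factor $\la_n^{-1}$. The face $y_0=0$ gives a term of the stated form, with $z:=(y_1,\dots,y_{d-1},\omega)$ and $m:=d-1+k$. The other faces are treated in the same way.

It remains to check admissibility. On $S^*M\times\R$, with variables $(y,\eta,s)$, consider the functions
\[
y_j\quad(j\in I\cup\{0\}),\qquad\eta_j\quad(j\notin I\cup\{0\}),\qquad s .
\]
The first two groups define a unit conormal bundle. Along it, all these functions have independent differentials, because a conormal bundle is conic and hence transverse to $S^*M$. Pulling back by \eqref{eq:chart} and restricting to $y_0=0$ shows that $(F_I,\psi)$ is a submersion at the zeros of $F_I$.
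\end{proof}

\begin{prop}\label{prop:upper}
Let $\frac t{2\pi}$ be Diophantine and $R>0$. The part of the graph of $G(u(t,\cdot))$ in $\reg\times[-R,R]$ can be covered by $O(\delta^{-d-\frac12}\log\frac1\delta)$ balls of radius $\delta$.
\end{prop}

\begin{proof}
Let $o_\delta(x)$ be the oscillation of $u(t,\cdot)$ on $\reg\cap B(x,\delta)$. By \eqref{eq:u} and Lemma \ref{lem:global}, the function $u(t,\cdot)$ is the sum of a $C^1$-function and finitely many series $\sum_Nv_N$.

We apply Proposition \ref{prop:key} in each chart, with $\ell=1$ for $N\le\delta^{-1}$ and $\ell=0$ otherwise. Let $\mathcal B\subset M$ be the union of the exceptional sets. Lemma \ref{lem:theta} (2) and (4) give
\[
\int_{M\setminus\mathcal B}o_\delta\ll\delta+\sum_{N\le\delta^{-1}}\delta N^{\frac12}+\sum_{N>\delta^{-1}}\min\bigl(\delta^{\frac12},N^{-c}\bigr)\ll\delta^{\frac12}\log\tfrac1\delta .
\]
Since $\mathcal B$ has measure $O(\delta^{\frac12})$, the same bound holds for $\int_M\min(1,o_\delta)$.

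If $|G(\zeta)|,|G(\zeta')|\le R$, then $G(\zeta)-G(\zeta')\ll_R\min(1,|\zeta-\zeta'|)$. Partition $M$ into cells of diameter less than $\delta$ and volume $\asymp\delta^d$. The truncated graph over a cell is covered by $O(1+\delta^{-1}\min(1,o_\delta(x)))$ balls, where $x$ is any point of the cell. Averaging over $x$ and summing over the cells yields the claim.
\end{proof}

\section{The lower bound in space}\label{sec:lower}

Fix $t$ with $\frac t{2\pi}$ Diophantine, and write $u$ for $u(t,\cdot)$. The illuminated points contain an open set, so some of them lie in $\reg$. In any neighbourhood of such a point, we can choose a coordinate ball $U$ on which Lemma \ref{lem:local} holds for $B=e^{-itQ}$, with $a_1\ne0$ and $\partial_{x_1}\vp_1\ne0$.

Passing to smaller balls finitely many times, we arrange that each $\vp_j\pm\vp_k$ is either constant on $U$ or has no critical point there. Define
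\[
D_\delta h(x):=h(x_1+\delta,x_2,\dots,x_d)-h(x).
\]

\begin{lem}\label{lem:variance}
There is a continuous function $\mathcal E\ge0$ on $U$, not identically zero, such that for all $\beta\in C_c(U)$,
\[
\lim_{\delta\to0^+}\frac1\delta\int\beta\,|D_\delta u|^2=\int\beta\,\mathcal E,\qquad
\lim_{\delta\to0^+}\frac1\delta\int\beta\,(D_\delta u)^2=0 .
\]
\end{lem}

\begin{proof}
Call $h$ \emph{negligible} if $D_\delta h=o(\delta^{\frac12})$ in $L^2_{\mathrm{loc}}(U)$. A series $\sum_nb(x,\la_n)e^{-it\la_n^2+i\la_n\vp_j(x)}$ with $b$ of order $-\frac32$ is negligible. Indeed, by Lemma \ref{lem:theta} (1) and (2), its dyadic blocks are $O(N^{-1})$ in $L^2_{\mathrm{loc}}$ and their gradients are $O(1)$. Hence, up to negligible terms,
\[
u=\sum_ja_j\,\Theta(\vp_j),\qquad\Theta(s):=\sum_{n\ge1}\frac{e^{-it\la_n^2+i\la_ns}}{\la_n}.
\]

We first group the sheets that can interfere. Write $j\sim k$ if $\vp_j-\vp_k$ is a constant in $2\pi\Z+2t\Z$. Suppose that $\vp_k=\vp_j+2\pi l+2t\nu$. The shift $n\mapsto n+\nu$ shows that, up to a negligible term,
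\[
\Theta(\vp_k)=e^{2\pi i\alpha l+it\nu^2}e^{i\nu\vp_j}\Theta(\vp_j).
\]
We may therefore replace $u$ by $\sum_{j\in J}c_j\Theta(\vp_j)$, where the $c_j$ are smooth and $J\ni1$ is a set of representatives for $\sim$. In particular,
\[
c_1=\sum_{k\sim1}\ve_ka_ke^{i\nu_k\vp_1},\qquad|\ve_k|=1 .
\]
The integers $\nu_k$ are distinct by \eqref{eq:distinct}. By Lemma \ref{lem:local} (2), the quotients $a_k/a_1$ with $k\sim1$ are constant along the gradient lines of $\vp_1$. On such a line, $c_1/a_1$ is thus a non-zero trigonometric polynomial in $\vp_1$. Hence $c_1\not\equiv0$.

We claim that the lemma holds with
\[
\mathcal E:=\pi\sum_{j\in J}|c_j|^2|\partial_{x_1}\vp_j| .
\]
Differences falling on $c_j$ contribute $O(\delta)$ to $D_\delta u$. By Parseval's identity, $D_\delta(\Theta\circ\vp_j)=O(\delta^{\frac12})$ in $L^2_{\mathrm{loc}}$. So we may assume that $\beta$ is smooth.

Let $0\le\omega\le1$ be smooth, equal to $1$ on $[\ve,\ve^{-1}]$, and compactly supported in $(0,\infty)$. Inserting the factor $\omega(\delta\la_n)$ into $\Theta$ changes $D_\delta(\Theta\circ\vp_j)$ by $O(\sqrt{\ve\delta})$ in $L^2_{\mathrm{loc}}$. This follows by applying Parseval's identity to the high frequencies and to the derivative of the low frequencies. After this insertion, the difference equals
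\[
X_j(x):=\delta\sum_nm_j(x,\delta\la_n)e^{-it\la_n^2+i\la_n\vp_j(x)},\qquad
m_j(x,r):=\omega(r)\,\frac{e^{irD_\delta\vp_j(x)/\delta}-1}{r}.
\]
For fixed $\ve$, all derivatives of $m_j$ are bounded uniformly in $\delta$. For smooth compactly supported $\beta$, we have
\begin{equation}\label{eq:cross}
\frac1\delta\int\beta X_j\overline{X_k}=\delta\sum_{n,n'}e^{-it(\la_n^2-\la_{n'}^2)}\int\beta\,m_j(x,\delta\la_n)\overline{m_k(x,\delta\la_{n'})}\,e^{i(\la_n\vp_j-\la_{n'}\vp_k)}\,dx .
\end{equation}

If $\vp_j-\vp_k$ has no critical point, then $|\la_nd\vp_j-\la_{n'}d\vp_k|\gg\delta^{-1}$, since both differentials have length one. Integration by parts then shows that \eqref{eq:cross} tends to $0$.

Otherwise, $\vp_k=\vp_j+c$ for a constant $c$. With $\nu:=n-n'$, the integral in \eqref{eq:cross} is $O((1+|\nu|)^{-2})$, so we may take the limit for each $\nu$ separately. For fixed $\nu$, we obtain a smoothly weighted average over $n'$ of $e^{-in'(2t\nu+c)}$. It tends to $0$ unless $2t\nu+c\in2\pi\Z$. For $j,k\in J$, this forces $j=k$, and then $\nu=0$ by irrationality. The remaining term tends to
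\[
\int\beta\int_0^\infty\omega(r)^2\,\frac{|e^{ir\partial_{x_1}\vp_j}-1|^2}{r^2}\,dr\,dx,
\]
which converges to $\pi\int\beta|\partial_{x_1}\vp_j|$ as $\ve\to0$. This proves the first limit.

In the same expansion of $\delta^{-1}\int\beta X_jX_k$, only pairs with $\vp_j+\vp_k$ constant can contribute. For fixed $\nu$, we now average $e^{-2itn'^2+i\theta n'}$ for some real $\theta$. This average tends to $0$ by Weyl's theorem, since $\frac t\pi$ is irrational. This proves the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By Proposition \ref{prop:upper}, only the lower bounds remain. We have
\begin{equation}\label{eq:G}
D_\delta(G\circ u)=\re(\overline\gamma\,D_\delta u)+O\bigl(|D_\delta u|^2\bigr),
\end{equation}
where $\gamma$ is $1$, $i$, or $2u$, according to the choice of $G$. By Lemma \ref{lem:variance}, the continuous function $u$ does not vanish identically on $\{\mathcal E>0\}$. Hence there is $\beta\in C_c(U)$ with $\beta\ge0$ and $\int\beta|\gamma|^2\mathcal E>0$. Since $2(\re\zeta)^2=|\zeta|^2+\re\zeta^2$, the lemma gives
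\begin{equation}\label{eq:L2}
\int\beta\,\bigl(\re(\overline\gamma\,D_\delta u)\bigr)^2\gg\delta
\end{equation}
for all small $\delta$.

Let $2\le q\le\delta^{-1}$ be the denominator of a convergent of $\frac t{2\pi}$. On the support of $\beta$, Lemmas \ref{lem:theta} and \ref{lem:local} yield
\[
D_\delta u\ll\sum_N\min\bigl(\delta,N^{-1}\bigr)\sup S_N^*\ll q^{-\frac12}\log^2\tfrac1\delta .
\]
Here we used part (3) of Lemma \ref{lem:theta} for $N\le\delta^{-1/c}$ and part (4) for larger $N$. Together with \eqref{eq:G} and \eqref{eq:L2}, this gives a constant $c'>0$ such that
\[
\int\beta\,|D_\delta(G\circ u)|\ge c'\delta q^{\frac12}\log^{-2}\tfrac1\delta-O(\delta).
\]

By the intermediate value theorem, the number of cubes of the $\delta$-grid that meet the graph over a compact neighbourhood of $\operatorname{supp}\beta$ is $\gg\delta^{-d-1}\int\beta|D_\delta(G\circ u)|$. Choosing $\delta=q^{-1}$ shows that the upper box dimension is at least $d+\frac12$. If the irrationality exponent is $2$, then for every $\ve>0$ and all small $\delta$ we can choose $q\ge\delta^{\ve-1}$. This gives the same bound for the lower box dimension.
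\end{proof}

\section{Fractals in time and spherical boxes}\label{sec:time}

In this section, $D_\delta h(t):=h(t+\delta)-h(t)$, and norms are taken over bounded intervals.

\begin{proof}[Proof of Theorem \ref{thm:time}]
Since $d\vp_j\ne0$, almost every $x\in\reg$ has the property that the numbers $\frac{\vp_j(x)}{2\pi}$ are Diophantine and distinct modulo $1$. Fix an illuminated point of this kind, and write $u$ for $u(\cdot,x)$. By Lemma \ref{lem:local},
\[
u(t)=\sum_{n\ge1}B_n(t)e^{-it\la_n^2},\qquad B_n(t)=\frac1{\la_n}\sum_ja_j(t)e^{i\la_n\vp_j}+O\bigl(n^{-\frac32}\bigr).
\]
All derivatives of $B_n$ are locally $O(n^{-1})$, and one of the $a_j$ has no zeros. By Lemma \ref{lem:theta} (1) and (4), the dyadic blocks $u_N$ of this series are $O(N^{-c})$, locally uniformly in $t$. So $u$ is continuous.

We start with the upper bound. The numbers $16\la_n^2$ are squares of integers. The divisor bound for representations as a sum of two squares therefore gives
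\[
\Bigl\|\sum_{n<2N}c_ne^{-it\la_n^2}\Bigr\|_4\ll N^\ve\|c\|_{\ell^2}.
\]
Writing $B_n(t)=B_n(t_0)+\int_{t_0}^tB_n'$ and using Minkowski's inequality, we deduce that
\[
\|u_N\|_4\ll N^{\ve-\frac12},\qquad\|u_N'\|_4\ll N^{\ve+\frac32}.
\]

Let $o_\delta(h)(t)$ be the oscillation of $h$ on $[t-\delta,t+\delta]$. For $N\le\delta^{-\frac12}$, we use $\|o_\delta(u_N)\|_4\ll\delta\|u_N'\|_4$. For larger $N$, we use
\[
\sup_{|r|\le\delta}|u_N(t+r)|^4\le|u_N(t)|^4+4\int_{t-\delta}^{t+\delta}|u_N|^3|u_N'|,
\]
which gives $\|o_\delta(u_N)\|_4\ll\delta^{\frac14}N^\ve$. For $N>\delta^{-1/c}$, we instead use the uniform bound $N^{-c}$. Summing over $N$ and renaming $\ve$, we obtain
\begin{equation}\label{eq:L4}
\|o_\delta(u)\|_4\ll\delta^{\frac14-\ve}.
\end{equation}
Hence the graph of $G\circ u$ has upper box dimension at most $\frac74$.

For the lower bound, write
\[
D_\delta u=\sum_nE_ne^{-it\la_n^2},\qquad E_n(t):=B_n(t+\delta)e^{-i\delta\la_n^2}-B_n(t).
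\]
All derivatives of $E_n$ are $O(\delta n)$. Moreover, $\la_n^2+\la_{n'}^2\ge n+n'$, and $|\la_n^2-\la_{n'}^2|\ge n+n'$ for $n\ne n'$. For smooth compactly supported $\beta$, integration by parts thus gives
\[
\int\beta\,(D_\delta u)^2=O(\delta^2),\qquad\int\beta\,|D_\delta u|^2=\sum_n\int\beta\,|E_n|^2+O(\delta^2).
\]
The phases $\vp_j$ are distinct modulo $2\pi$, so the cross terms in $|E_n|^2$ average to zero. Therefore, locally uniformly in $t$,
\[
\lim_{\delta\to0^+}\delta^{-\frac12}\sum_n|E_n(t)|^2=\sum_j|a_j(t)|^2\int_0^\infty\frac{|e^{-ir^2}-1|^2}{r^2}\,dr>0 .
\]

As in the derivation of \eqref{eq:L2}, the function $h:=\re(\overline\gamma D_\delta u)$ satisfies $\|h\|_2\gg\delta^{\frac14}$ on any fixed interval, for all small $\delta$. H\"older's inequality $\|h\|_2^3\le\|h\|_1\|h\|_4^2$ and \eqref{eq:L4} give $\|h\|_1\gg\delta^{\frac14+2\ve}$. The error in \eqref{eq:G} is $O(\delta^{\frac12})$ in $L^1$. Counting squares as before shows that the lower box dimension is at least $\frac74$.
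\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
The Dirichlet solution is the restriction to $D$ of the solution on $\mathbb S^d$ with initial state $f=\sum_w\det(w)\mathbf 1_{wD}$, where $w$ runs through the reflection group. This function is piecewise smooth, with jump $\pm2$ along every wall. Each point of $D$ is illuminated by a nearest boundary point. The lower bound of Section \ref{sec:lower} holds in any neighbourhood of an illuminated point of $\reg$. So the claim follows from Theorems \ref{thm:space} and \ref{thm:time}.
\end{proof}

\section{Unbounded solutions at Liouville times}\label{sec:liouville}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $\theta\in(-\frac\pi2,\frac\pi2)$ be the latitude. In terms of Legendre polynomials, we have
\[
f=\sum_{n\text{ odd}}\bigl(P_{n-1}(0)-P_{n+1}(0)\bigr)P_n(\sin\theta).
\]
Laplace's asymptotic formula for $P_n$ gives, locally uniformly in $\theta$,
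\begin{equation}\label{eq:hemisphere}
u(t,\theta)=\frac4{\pi\sqrt{\cos\theta}}\sum_{\substack{n\ge1\\ n\text{ odd}}}\frac{e^{-itn(n+1)}}n\sin\left(\left(n+\tfrac12\right)\theta\right)+O(1).
\end{equation}

Let $t=\frac{2\pi a}q$, where $q$ is an odd prime not dividing $a$. Put $c_n:=e^{-itn(n+1)}$ for odd $n$ and $c_n:=0$ for even $n$. This sequence has period $2q$. Expanding it in a finite Fourier series shows that, as $\theta\to\theta_0$,
\[
\sum_{n\ge1}\frac{c_n}ne^{\pm in\theta}=g_\pm\log\frac1{|\theta-\theta_0|}+O(1),
\]
where $g_\pm$ is the mean value of $c_ne^{\pm in\theta_0}$. For $\theta_0=\pi+\frac{2\pi l}q$ with $l\in\Z$, we have
\[
g_\pm=-\frac1{2q}\sum_{n\bmod q}e^{\frac{2\pi i}q(-an(n+1)\pm ln)},\qquad|g_\pm|=\frac1{2\sqrt q}.
\]
The substitution $n\mapsto-1-n$ gives $g_-=-e^{i\theta_0}g_+$. So the coefficient of the logarithm in the sum in \eqref{eq:hemisphere} is
\[
\frac1{2i}\left(e^{\frac{i\theta_0}2}g_+-e^{-\frac{i\theta_0}2}g_-\right)=-ie^{\frac{i\theta_0}2}g_+\ne0 .
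\]
Hence $u(t,\cdot)$ is unbounded on every interval of latitudes that is longer than $\frac{2\pi}q$.

Now fix an interval $J$ of latitudes with rational endpoints and a positive integer $R$. The set of $t$ with $\|u(t,\cdot)\|_{L^\infty(J)}>R$ is open, because $t\mapsto u(t,\cdot)$ is continuous in $L^2$. It is dense, because it contains $\frac{2\pi a}q$ for all large primes $q$ and all $a$ prime to $q$. The claim follows from Baire's theorem.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that the box dimensions predicted by Berry are correct on every Zoll manifold, for all piecewise smooth data with a jump. Our lower bounds come from mean squares of increments, and they do not determine the Hausdorff dimension. For this, one would have to bound the probability that an increment is unusually small.

Two further questions are natural. The proof of Proposition \ref{prop:upper} uses the Diophantine condition only to discard very high frequencies, so it would be interesting to find the exact condition on $t$ that separates Theorems \ref{thm:space} and \ref{thm:liouville}. One may also ask about compact symmetric spaces of higher rank. There the partial theta sums run over Weyl chambers, and a single periodic flow no longer suffices to describe the solution.

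\end{document}
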